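\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Ug}[1]{\operatorname{U_{gp}}(#1)}
\newcommand{\HM}[1]{\Upsilon(#1)}
\newcommand{\Fm}[1]{\mathrm{F}_{\mathrm{mon}}(#1)}
\newcommand{\Fg}[1]{\mathrm{F}_{\!\mathrm{gp}}(#1)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\val}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\oo}[1]{\left]#1\right[}

\numberwithin{equation}{section}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Gcd-monoids with prescribed universal group}
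\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{gcd-monoid} is a cancellative monoid without non-trivial units in which
any two elements have a left and a right greatest common divisor. Wehrung proved
that every group becomes the universal group of a gcd-monoid after a free product
with a suitable free group. We remove that free group, and we reduce it to the
least possible rank when the monoid is required to be embeddable.
\begin{itemize}
\item Every connected CW complex is homotopy equivalent to the classifying space
of a gcd-monoid, finitely presented if the complex is finite. In particular,
every group is the universal group of a gcd-monoid.
\item Every finitely presented group with an acylindrically hyperbolic quotient
is the universal group of a finitely presented gcd-monoid that embeds into it.
So is $G*\ZZ$, for every finitely presented group~$G$.
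\item The universal groups of the finitely generated submonoids of free monoids
are the trivial group, $\ZZ$, and the finitely presented groups that map onto a
free group of rank two. Each of them is realized by a finitely presented
gcd-monoid contained in the free monoid on two letters.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Background and highlights}
This paper asks how much the existence of greatest common divisors in a
monoid~$M$ restricts its universal group~$\Ug{M}$. Gcd-monoids are the setting of
Dehornoy's approach~\cite{Dis} to the word problem for Artin-Tits groups.
Wehrung \cite[Theorem~7.10]{Weh} proved that for every group~$G$ there is a
poset~$P$, finite if~$G$ is finitely presented, whose interval monoid~$\HM{P}$ is
a gcd-monoid with
\[
 \Ug{\HM{P}}\cong G*F\,,\qquad F\text{ a free group}.
\]
The monoid~$\HM{P}$ embeds into a group, and into a free monoid if~$P$ is finite.
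The factor~$F$ arises from the identification of all points of~$P$. Its rank is
$|P|-1$, which grows with the complexity of~$G$.

Our first result removes~$F$, and it does so for homotopy types. Call a monoid
\emph{divisor-finite} if each element has finitely many factorizations as a
product of two elements. A divisor-finite gcd-monoid is n\oe therian.

\begin{all}{Theorem~\ref{T:Homotopy}}
For every connected CW complex~$X$ there is a divisor-finite gcd-monoid~$M$ whose
classifying space is homotopy equivalent to~$X$. If~$X$ is finite, then~$M$ can
be taken to be finitely presented.
\end{all}

Thus every group is the universal group of a gcd-monoid
(Corollary~\ref{C:AllGroups}). Theorem~\ref{T:Homotopy} also strengthens the
theorem of McDuff~\cite{McD} that every connected homotopy type is realized by
some monoid, and its finitely presented version by Hurwitz~\cite{Hur}. Recently
Ben-Bassat~\cite{BB} realized all finite simply connected complexes by finite
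monoids; such a monoid is never cancellative unless it is trivial. As far as we
know, Theorem~\ref{T:Homotopy} is new even with ``gcd-monoid'' weakened to
``cancellative monoid''.

A gcd-monoid need not embed into a group (Dehornoy and Wehrung~\cite{DW}), and
one whose universal group is finite and non-trivial never does. Our other two
results retain the embeddability properties of~$\HM{P}$.

\begin{all}{Theorem~\ref{T:AH}}
Let~$G$ be a finitely presented group with an acylindrically hyperbolic quotient.
Then~$G$ is the universal group of a finitely presented, divisor-finite
gcd-monoid that embeds into it.
\end{all}

This applies to all non-elementary hyperbolic groups, with or without torsion,
to mapping class groups of closed orientable surfaces of positive genus, and to
$\operatorname{Out}(\Fg{n})$ for $n\geq2$ (cf. Osin~\cite{Osin}).

\begin{all}{Theorem~\ref{T:Free}}
A group is the universal group of a finitely presented gcd-monoid embeddable into
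a free monoid if{f} it is trivial, infinite cyclic, or finitely presented with a
free quotient of rank two. No further groups arise from arbitrary finitely
generated submonoids of free monoids.
\end{all}

The closest earlier results that we know are Spehner's theorem~\cite{Spe}, which
shows that these groups are finitely presented, Bergman's submonoid of a free
group with non-free universal group \cite[Example~23]{Berg}, and Wehrung's groups
$G*F$.

For finitely presented~$G$, the rank of~$F$ can therefore be lowered to~$0$ for
gcd-monoids, to~$1$ for gcd-monoids embeddable into groups, and to~$2$ for
gcd-monoids embeddable into free monoids. These values are optimal
(Corollary~\ref{C:Optimal}). Our embedding results concern finitely presented
groups only, and we do not claim that the hypothesis of Theorem~\ref{T:AH} is
necessary.

\subsection{Section by section summary}
\textbf{Section~\ref{S:Basic}} fixes the notation.
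In \textbf{Section~\ref{S:Solid}} we show that adjoining suitable non-overlapping
relations to a gcd-monoid yields a gcd-monoid.
\textbf{Section~\ref{S:Homotopy}} exhibits thirteen such relations that kill a
given atom, and deduces Theorem~\ref{T:Homotopy}.

The rest of the paper is independent of Section~\ref{S:Homotopy}.
In \textbf{Section~\ref{S:Spacer}} we isolate the property of groups needed for
embeddability.
In \textbf{Section~\ref{S:Graph}} we encode a group by a labelled graph.
In \textbf{Section~\ref{S:Fib}} we turn that graph into a gcd-monoid with the
required universal group, by means of the Fibonacci numbers.
In \textbf{Section~\ref{S:Embed}} we prove that this monoid embeds, and we derive
Theorems~\ref{T:AH} and~\ref{T:Free}.

\section{Notation and terminology}\label{S:Basic}

We write~$\Fm{A}$ and~$\Fg{A}$ for the free monoid and the free group on~$A$.
In a monoid~$M$, we write $x\leqslant y$, and say that~$x$ \emph{left
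divides}~$y$, if $y\in xM$. The monoid is \emph{conical} if $xy=1$ implies
$x=y=1$. A \emph{gcd-monoid} is a conical, cancellative monoid in which any two
elements have a left gcd, denoted by $x\wedge y$, and a right gcd.

\begin{lemma}\label{L:lcm}
A conical, cancellative, divisor-finite monoid~$M$ has left gcds of pairs if{f}
every nonempty set of the form $xM\cap yM$ is a principal right ideal.
\end{lemma}

\begin{proof}
If left gcds exist, then $xM\cap yM$ is closed under them, so a member with the
fewest left divisors left divides all the others. Conversely, the condition
implies that the finitely many common left divisors of two given elements have a
least common right multiple, which is the required gcd.
\end{proof}

The \emph{classifying space}~$BM$ is the realization of the simplicial set whose
$n$-simplices are the tuples $(x_1,\dots,x_n)\in M^n$. We call $x_1\cdots x_n$
the \emph{product} of that simplex. The $2$-skeleton shows that
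$\pi_1(BM)\cong\Ug{M}$. For a poset~$P$, we denote by~$|P|$ the realization of
its complex of finite chains.

The \emph{interval monoid}~$\HM{P}$ has generators $[x,y]$, for $x\leq y$ in~$P$,
subject to $[x,x]=1$ and $[x,y][y,z]=[x,z]$. We use the following facts, from
Wehrung \cite[Lemmas~3.4 and~5.5, Corollary~7.9]{Weh}.

\begin{proposition}\label{P:Weh}
Let~$P$ be the poset of simplices of a simplicial complex. Then~$\HM{P}$ is a
gcd-monoid. Each element other than~$1$ is uniquely a product
$[x_1,y_1]\cdots[x_n,y_n]$ with $x_i<y_i$ and $y_i\neq x_{i+1}$. Its left
divisors are the elements $[x_1,y_1]\cdots[x_{k-1},y_{k-1}][x_k,y]$ with
$1\leq k\leq n$ and $x_k\leq y\leq y_k$. In particular, $\HM{P}$ is
divisor-finite.
\end{proposition}

\section{Gcd-monoids arising from solid systems}\label{S:Solid}

All our monoids come from the criterion of this section. Its non-overlapping
condition~(S2) is the one that defines solid codes (cf. Shyr and Yu~\cite{SY}).

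Let~$N$ be a divisor-finite gcd-monoid, let~$A$ be a set, and put
$F=N*\Fm{A}$. We view the elements of~$F$ as \emph{words} on the alphabet
$A\sqcup(N\setminus\{1\})$ in which no two adjacent letters belong to~$N$.

\begin{definition}
A set of relations $w=\ol{w}$ between words is \emph{solid} if the following
conditions hold.
\begin{enumerate}[(S1)]
\item The sides of the relations are pairwise distinct, have length at least two,
and begin and end with letters of~$A$.
\item No side is a proper subword of a side, and no nonempty proper suffix of a
side is a prefix of a side.
\item The two sides of a relation have distinct first letters, and this unordered
pair of letters determines the relation. The same holds for last letters.
\end{enumerate}
\end{definition}

A \emph{block} of a word is an occurrence of a side. To \emph{flip} a block is to
replace it by the other side of its relation.

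\begin{proposition}\label{P:Solid}
Let~$M$ be the quotient of~$F$ by a solid set of relations. Two words are equal
in~$M$ if{f} one is obtained from the other by flipping a set of blocks.
Furthermore, $M$ is a divisor-finite gcd-monoid.
\end{proposition}

\begin{proof}
By~(S2), distinct blocks of any word are disjoint. Hence a flip preserves the
other blocks and creates no block besides the flipped one. This proves the first
statement. Each element of~$M$ thus has finitely many representatives, and~$1$
has only one. Since~$F$ is conical and divisor-finite, so is~$M$. By symmetry, it
remains to prove left cancellativity and the existence of left gcds.

Suppose that $su=sv$ in~$M$, where~$s$ is a letter. If $s\in A$, then by~(S3) no
block containing the first position is flipped, so $u=v$ in~$M$. If $s\in N$,
write $u=xu'$ and $v=yv'$, where $x,y\in N$ and neither~$u'$ nor~$v'$ begins with
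a letter of~$N$. An initial letter from~$N$ lies in no block, so $sx=sy$ in~$N$
and $u'=v'$ in~$M$. Again $u=v$ in~$M$.

Let $xM\cap yM$ be nonempty. We show that it is principal, by induction on the
number of left divisors of~$x$. We may assume that $x,y\neq1$. If~$x$ and~$y$
have a common left divisor other than~$1$, we cancel it and apply the induction
hypothesis. Assume that they have none. Fix words~$u$ and~$v$ representing~$x$
and~$y$, with first letters $s\neq s'$, and consider any equality $uu'=vv'$
in~$M$. The letters~$s$ and~$s'$ are both in~$N$ or both in~$A$.

Suppose that $s,s'\in N$. Then $uu'$ and $vv'$ have the same first letter, which
lies in $sN\cap s'N$. If~$u$ had length greater than one, that letter would
be~$s$, and~$s'$ would left divide both~$x$ and~$y$. Hence $u=s$, and similarly
$v=s'$. Writing $sN\cap s'N=mN$, we get $xM\cap yM=mM$.

Suppose that $s,s'\in A$. Then $uu'$ and $vv'$ begin with the two sides~$w$
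and~$\ol{w}$ of a relation. By~(S3), this relation does not depend on~$u'$
and~$v'$. The word~$w$ is not a prefix of~$u$, for otherwise~$s'$ would left
divide~$x$. Hence~$u$ left divides~$w$, and similarly~$v$ left divides~$\ol{w}$.
Therefore $xM\cap yM=wM$. We conclude by Lemma~\ref{L:lcm}.
\end{proof}

\section{Gcd-monoids with prescribed homotopy type}\label{S:Homotopy}

The free factor of~$\Ug{\HM{P}}$ is generated by the edges of a spanning tree. We
kill each of these edges with a copy of the following system~$\Gamma(c)$, on the
thirteen letters $a_0,\dots,a_5,b_0,\dots,b_5,c$:
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
(1)&a_0b_2=a_1b_1,&(2)&a_2b_0=a_1b_2,&(3)&a_3b_0=a_2b_1,\\
(4)&a_0b_3=a_2b_2,&(5)&a_3b_1=a_1b_3,&(6)&a_4b_0=a_2b_3,\\
(7)&a_0b_4=a_3b_3,&(8)&a_4b_1=a_1b_4,&(9)&a_5b_0=a_2b_4,\\
(10)&a_0b_5=a_4b_2,&(11)&a_5b_5=a_0a_0b_0,&(12)&a_4b_4=a_3b_2b_2,\\
(13)&a_5b_1=a_1cb_5.
\end{array}
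\]

\begin{lemma}\label{L:Thirteen}
The system~$\Gamma(c)$ is solid, and its presentation complex is contractible.
\end{lemma}

\begin{proof}
The indices of the pairs of first letters and of last letters are, respectively,
\begin{gather*}
01,\ 12,\ 23,\ 02,\ 13,\ 24,\ 03,\ 14,\ 25,\ 04,\ 05,\ 34,\ 15;\\
12,\ 02,\ 01,\ 23,\ 13,\ 03,\ 34,\ 14,\ 04,\ 25,\ 05,\ 24,\ 15.
\end{gather*}
This gives~(S3). The sides are distinct, and each begins with some~$a_i$ and ends
with some~$b_j$. Their only proper subwords of that shape are $a_0b_0$ and
$a_3b_2$. Neither is a side, and the suffix $a_0b_0$ is not a prefix of a side.
This gives~(S1) and~(S2).

We now compute in the group presented by~$\Gamma(c)$. Relations (1)--(10) are
also satisfied by the elements $A_i=a_0^{-1}a_i$ and $B_j=b_jb_0^{-1}$, and
$A_0=B_0=1$. Put $x=A_1$ and $y=B_1$. From (1)--(4) we get
\[
 B_2=xy,\qquad A_2=x^2y,\qquad A_3=x^2y^2,\qquad B_3=x^2yxy.
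\]
Relation~(5) gives $B_3=xy^3$, whence $y^3=(xy)^2$. So~$y^3$ commutes with~$y$
and~$xy$, and thus with~$x$. By~(6) and~(7), $A_4=x^2yxy^3=xy^5$ and
$B_4=x^2y^2xy^3$. Now~(8) reads $y^3=x^2y^2x$. Hence
$y^2=x^{-2}y^3x^{-1}=x^{-3}y^3$, that is, $y=x^3$. The equality $y^3=(xy)^2$
becomes $x^9=x^8$, so $x=y=1$. Using also~(9) and~(10), we see that all~$a_i$ are
equal and all~$b_j$ are equal. Relations (11), (12), (13) then give $a_0=1$,
$b_0=1$, $c=1$.

The presentation complex is thus a simply connected $2$-complex with Euler
characteristic $1-13+13=1$. Such a complex is contractible.
\end{proof}

The next lemma is a version of a familiar reduction of the bar construction;
compare the case of Garside monoids in Charney, Meier, and
Whittlesey~\cite{CMW}. Intervals are taken with respect to left divisibility.

\begin{lemma}\label{L:Bar}
Let~$M$ be a divisor-finite gcd-monoid, and let $S\subseteq M$ be nonempty and
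closed under left and right divisors. Suppose that the open interval $\oo{1,x}$
is contractible for each $x\notin S$. Then~$BM$ is homotopy equivalent to its
subcomplex~$B_S$ of simplices with product in~$S$.
\end{lemma}

\begin{proof}
Let~$B_k$ consist of the simplices whose product lies in~$S$ or has at most~$k$
left divisors. Then $B_1=B_S$ and $\bigcup_kB_k=BM$.

Let $x\notin S$ have exactly~$k$ left divisors. Map the nerve of $[1,x]$ to~$BM$,
by sending $y_0\leqslant\dots\leqslant y_n$ to the tuple $(x_1,\dots,x_n)$ with
$y_{i-1}x_i=y_i$. The chains with $y_0=1$ and $y_n=x$ correspond bijectively to
the simplices with product~$x$. The other chains are sent into~$B_{k-1}$. They
form the union of two cones over $\oo{1,x}$, which is contractible. Hence~$B_k$
is obtained from~$B_{k-1}$ by attaching contractible complexes along contractible
subcomplexes. So each inclusion $B_{k-1}\subseteq B_k$ is a homotopy equivalence,
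and the result follows.
\end{proof}

\begin{theorem}\label{T:Homotopy}
For every connected CW complex~$X$ there is a divisor-finite gcd-monoid~$M$ with
$BM\simeq X$. If~$X$ is finite, then~$M$ can be taken to be finitely presented.
\end{theorem}

\begin{proof}
The space~$X$ is homotopy equivalent to a simplicial complex, finite if~$X$ is
finite \cite[Theorem~2C.5]{Hat}. Let~$P$ be its poset of simplices, so that
$|P|\simeq X$. Choose a spanning tree~$E$ of the Hasse diagram of~$P$. Each edge
of~$E$ is an atom $c=[x,y]$ of $N=\HM{P}$. For each such~$c$, adjoin to~$N$
twelve new letters and the relations~$\Gamma(c)$. Different copies use disjoint
sets of new letters, so the whole system is solid. By Proposition~\ref{P:Solid},
the resulting monoid~$M$ is a divisor-finite gcd-monoid. It is finitely presented
if~$P$ is finite.

Let~$S$ consist of the intervals of~$P$ and of the elements represented by
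subwords of sides. Since each~$c$ is an atom, $S$ is closed under left and right
divisors. Let $x\notin S$, choose a word for~$x$, and define $h\in S$ as follows.
If the word begins with a block, let~$h$ be that block. If it begins with a
letter of~$N$, let~$h$ be the first interval of that letter. Otherwise, let~$h$
be its first letter. Then $h\in\oo{1,x}$. By Propositions~\ref{P:Weh}
and~\ref{P:Solid}, every $y\in\oo{1,x}$ satisfies $y\wedge h\neq1$. Comparable
isotone maps are homotopic \cite[\S1.3]{Qui}, so the inequalities
$y\geqslant y\wedge h\leqslant h$ show that $\oo{1,x}$ is contractible. By
Lemma~\ref{L:Bar}, $BM\simeq B_S$.

The simplices of~$B_S$ whose product is an interval form a copy~$Y$ of~$|P|$ with
all vertices identified. For $c\in E$, let~$Y_c$ be the subcomplex generated by
the simplices $(s_1,\dots,s_k)$ such that $s_1\cdots s_k$ spells a side
of~$\Gamma(c)$. Then $B_S=Y\cup\bigcup_cY_c$. The intersection $Y\cap Y_c$ is the
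loop~$c$, and distinct~$Y_c$ share only the vertex.

The subwords $a_0a_0$, $a_0b_0$, $a_3b_2$, $b_2b_2$, $a_1c$, $cb_5$ are distinct,
and none is a side. Hence~$Y_c$ is obtained from the wedge of its thirteen loops
as follows. For each relation, take two simplices, one for each side, glue them
along the edge joining their first and last vertices, and attach the result along
the circle that spells the relation. Up to homotopy, this attaches a $2$-cell. By
Lemma~\ref{L:Thirteen}, each~$Y_c$ is contractible, hence so is their union.
Collapsing that union gives $B_S\simeq|P|/E\simeq X$.
\end{proof}

Taking for~$X$ a presentation complex, we obtain the following.

\begin{corollary}\label{C:AllGroups}
Every group~$G$ is the universal group of a divisor-finite gcd-monoid. This
monoid can be chosen finitely presented if{f}~$G$ is finitely presented.
\end{corollary}

\section{Spacers in groups}\label{S:Spacer}

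To embed a monoid into a group, we shall separate the labels of its generators by
large powers of one element. This section describes the elements that can play
this role.

\begin{definition}\label{D:Spacer}
An element~$\tau$ of a group~$Q$ is a \emph{spacer} if $T=\langle\tau\rangle$ is
a proper subgroup and, for every finite $B\subseteq Q\setminus T$, there is $C>0$
such that
\[
 g_0\tau^{m_1}g_1\cdots\tau^{m_k}g_k\notin T
\]
whenever $k\geq0$, all $g_i\in B$, and all $|m_i|\geq C$.
\end{definition}

Part~(2) below is a standard ping-pong argument; a closely related statement
appears in Abbott and Dahmani~\cite{AD}.

\begin{lemma}\label{L:Spacers}\hfill
\begin{enumerate}[\upshape(1)]
\item If~$L$ is a non-trivial group, then a generator of~$\ZZ$ is a spacer of
$L*\ZZ$.
\item Every acylindrically hyperbolic group has a quotient with a spacer.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad}~(1). Write each $g\in B$ as $\tau^ig'\tau^j$, where the reduced form
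of~$g'$ begins and ends in $L\setminus\{1\}$. Any~$C$ larger than twice all the
numbers~$|i|$ and~$|j|$ will do.

\emph{Ad}~(2). Let~$Q$ be the quotient by the maximal finite normal subgroup. By
Hull \cite[Section~5]{Hull}, $Q$ has a non-elementary acylindrical action on a
hyperbolic space, with a loxodromic element~$\tau$ such that
$T=\langle\tau\rangle$ is the largest virtually cyclic subgroup
containing~$\tau$. By Osin \cite[Theorem~1.1]{Osin}, a subgroup
containing~$\tau$ is either virtually cyclic or has infinitely many independent
loxodromic elements. Let~$\tau^+$ and~$\tau^-$ be the fixed points of~$\tau$ on
the boundary. It follows that the stabilizers of~$\tau^+$, of~$\tau^-$, and of
$\Omega=\{\tau^+,\tau^-\}$ all equal~$T$. If $g\Omega$ meets~$\Omega$, then~$g$
normalizes~$T$, so it preserves~$\Omega$, and so $g\in T$.

Given~$B$, there is thus a neighbourhood~$V$ of~$\Omega$ with
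$gV\cap V=\varnothing$ for all $g\in B$. For~$|m|$ large, $\tau^m$ maps the
complement of~$V$ into~$V$. A product as in Definition~\ref{D:Spacer} then
sends~$\tau^+$ outside~$V$, so it is not in~$T$.
\end{proof}

Given a spacer~$\tau$, fix a set~$\Sigma$ of representatives of the double cosets
$TgT\neq T$.

\begin{lemma}\label{L:NF}
A spacer~$\tau$ has infinite order. For every finite $B\subseteq\Sigma$ there
is~$C$ such that each element of~$Q$ has at most one expression
\begin{equation}\label{Eq:NF}
 \tau^{m_0}\sigma_1\tau^{m_1}\cdots\sigma_k\tau^{m_k}
\end{equation}
with $k\geq0$, all $\sigma_i\in B$, and $|m_i|\geq C$ for $0<i<k$.
\end{lemma}

We call~\eqref{Eq:NF} a \emph{normal form}, with \emph{outer exponents} $m_0,m_k$
and \emph{inner exponents} $m_1,\dots,m_{k-1}$.

\begin{proof}
If $g\notin T$ and $m\neq0$, then $g^{-1}\tau^mg\notin T$, because its large
powers are not in~$T$. In particular, $\tau$ has infinite order.

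Let~$C_0$ be the constant of Definition~\ref{D:Spacer} for $B_0=B\cup B^{-1}$.
Enlarge~$B_0$ to~$B_1$ by adding the elements
$\sigma^{-1}\tau^m\sigma'\notin T$ with $\sigma,\sigma'\in B$ and $|m|<C_0$. Let
$C\geq C_0$ be a constant for~$B_1$.

Suppose that~\eqref{Eq:NF} equals another normal form
$\tau^{m'_0}\sigma'_1\cdots\sigma'_l\tau^{m'_l}$. If one of~$k$, $l$ is zero,
then so is the other, and $m_0=m'_0$. Otherwise put
$g=\sigma_1^{-1}\tau^{m'_0-m_0}\sigma'_1$. Then
\[
 (\tau^{m_1}\sigma_2\cdots\tau^{m_{k-1}}\sigma_k)^{-1}\cdot g\cdot
 (\tau^{m'_1}\sigma'_2\cdots\tau^{m'_{l-1}}\sigma'_l)\in T.
\]
The choice of~$C_0$ forces $|m'_0-m_0|<C_0$, and then the choice of~$C$ forces
$g\in T$. Hence $\sigma_1=\sigma'_1$ and, by the first paragraph, $m_0=m'_0$. We
cancel $\tau^{m_0}\sigma_1$ and argue by induction.
\end{proof}

From now until Theorem~\ref{T:Embed}, we fix a finitely presented group~$G$, a
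surjective homomorphism $\pi\colon G\to Q$, a spacer~$\tau$ of~$Q$, and $t\in G$
with $\pi(t)=\tau$. We also fix a submonoid~$G^+$ of~$G$
containing~$\pi^{-1}T$. In the \emph{free case}, where $Q=\Fg{\tau,\beta}$, it is
the preimage of the submonoid generated by $\tau$, $\tau^{-1}$, $\beta$.
Otherwise $G^+=G$.

\section{Encoding a group by a layered graph}\label{S:Graph}

We now present~$G$ by commutative squares, using a barycentric subdivision as in
\cite[Section~7]{Weh}. We also add two squares that do not commute, an idea
related to the spindles of \cite[Section~9]{Weh}.

A \emph{layered graph} is a finite, connected, simple directed graph on a set
$P_0\sqcup P_1\sqcup P_2$, in which every arrow goes either from~$P_0$ to~$P_1$
(a \emph{left arrow}) or from~$P_1$ to~$P_2$ (a \emph{right arrow}). We
write~$\partial_0\eps$ and~$\partial_1\eps$ for the source and target of~$\eps$.
A \emph{square} is a pair of distinct directed paths $zy$, $z'y'$ of length two
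with the same source and the same target.

\begin{lemma}\label{L:Graph}
There are a layered graph, a spanning tree~$E$, a left arrow $\lambda\in E$, and
a labelling~$\gamma$ of the arrows by elements of~$G^+$, equal to~$1$ on~$E$,
with the following properties.
\begin{enumerate}[\upshape(L1)]
\item Distinct squares share at most one arrow.
\item For $i\in\{1,3\}$ there is a square $\{\lambda y_i,z'_iy'_i\}$, called
\emph{exceptional of type~$i$}, with $t^i\gamma(y_i)=\gamma(z'_i)\gamma(y'_i)$.
The labelling induces an isomorphism onto~$G$ from the group generated by the
arrows, with relations $\eps=1$ for $\eps\in E$ and $zy=z'y'$ for all squares
other than these two.
\item There are left arrows $c_1,c_2$ and right arrows $d_1,d_2$, with eight
distinct endpoints and with labels outside $\pi^{-1}T$, such that for
$j\in\{1,2\}$:
\begin{itemize}
\item $\partial_0c_j$ and $\partial_1d_j$ are leaves of~$E$, and not endpoints
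of~$\lambda$;
\item $c_j$ is the only arrow with target $\partial_1c_j$, and~$d_j$ is the only
arrow with source $\partial_0d_j$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an ordered simplicial complex.}
Let~$\Theta$ be the graph with vertices $v<w_1<w_3<w$ and the five edges $vw$,
$vw_i$, $w_iw$. We construct a finite connected simplicial complex~$K$ of
dimension at most two, containing~$\Theta$ as a full subcomplex, together with a
total order on its vertices extending that of~$\Theta$, and labels
$g(u,u')\in G^+$ for its edges $u<u'$, such that:
\begin{itemize}
\item $g=1$ on a spanning tree containing $vw$, $vw_1$, $vw_3$, and
$g(w_i,w)=t^i$;
\item $g(u,u')g(u',u'')=g(u,u'')$ on each triangle $u<u'<u''$, and the resulting
homomorphism $\pi_1(K,v)\to G$ is an isomorphism.
\end{itemize}

Suppose first that $G^+=G$. Map~$\Theta$ to a finite presentation complex of~$G$
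so that the loop $vw_iwv$ represents~$t^i$. Triangulate the mapping cylinder with
enough vertices for~$\Theta$ to be a full subcomplex. Choose the spanning tree
and the order, and label each edge by the loop that it determines.

In the free case, choose $s\in G$ with $\pi(s)=\beta$. Take a finite presentation
of~$G$ whose generators are $s$, $t$, and some elements~$k$ of $\ker\pi$. Each
relator becomes freely trivial when the letters~$k$ are deleted. So it is freely
equal to a product of conjugates $xk^{\pm1}x^{-1}$, with~$x$ in a fixed ball of
$\Fg{s,t}$. Introduce generators $k_x=xkx^{-1}$, for~$x$ in that ball, by means
of the relations $tk_xt^{-1}=k_{tx}$ and $sk_xs^{-1}=k_{sx}$ with both indices in
the ball. This gives a finite presentation
\[
 G=\langle D,s\mid R,\ \ k_js=sk'_j\ (1\leq j\leq m)\rangle,
\]
where $t\in D$, all $k_j,k'_j\in D$, the members of~$D$ represent elements of
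$\pi^{-1}T$, and~$R$ involves only~$D$. Let~$Z$ be a triangulated wedge of~$m$
circles, and let $Z_0,Z_1$ be copies of it. Map $\Theta\sqcup Z_0\sqcup Z_1$ to
the presentation complex of $\langle D\mid R\rangle$, treating~$\Theta$ as before
and sending the $j$th circles to~$k_j$ and~$k'_j$. Let~$K_0$ be the mapping
cylinder, triangulated so that $\Theta\sqcup Z_0\sqcup Z_1$ is a full subcomplex.
Form~$K$ by attaching $Z\times[0,1]$ along $Z_0\sqcup Z_1$, triangulated without
new vertices. Then $\pi_1(K,v)=G$. Choose the spanning tree inside~$K_0$, and
order the vertices of~$Z_0$ before those of~$Z_1$. The edges of~$K_0$ have labels
in $\langle D\rangle$. The other edges go from~$Z_0$ to~$Z_1$ and have labels in
$\langle D\rangle s\langle D\rangle$. So all labels lie in~$G^+$.

\emph{Step 2: the squares.}
Add to~$K$ the two triangles $\{v,w_i,w\}$. Let~$P_k$ be the set of
$k$-dimensional simplices of the enlarged complex, with inclusions as arrows.
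Put $g(u,u)=1$, and label the arrow $\sigma\subset\sigma'$ by
$g(\max\sigma,\max\sigma')$. A square corresponds to a triangle together with one
of its vertices, and any two of its arrows determine it. This gives~(L1).

In a triangle $u<u'<u''$, the squares at~$u'$ and~$u''$ always commute, while the
square at~$u$ compares $g(u,u'')$ with $g(u,u')g(u',u'')$. Let~$\lambda$ be the
arrow $\{v\}\subset\{v,w\}$. The squares at~$v$ in the two added triangles are
then exceptional of types~$1$ and~$3$, and all other squares commute. The arrows
with label~$1$ connect each simplex to its largest vertex, and they connect the
vertices along the spanning tree of~$K$. So they contain a spanning tree~$E$ with
$\lambda\in E$.

Filling in the non-exceptional squares produces~$K$ together with two punctured
triangles, a space that deformation retracts onto~$K$. Along an edge $u<u'$
of~$K$, the labelling~$\gamma$ has holonomy $g(u,u')$. This proves~(L2).

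\emph{Step 3: the special arrows.}
Since the labels~$g$ generate~$G$ and $T\neq Q$, some left arrow
$z\colon u\to e$ has its label outside $\pi^{-1}T$. For $j\in\{0,1,2\}$, add
vertices $e'_j\in P_1$ and $o_j\in P_2$, tree arrows $u\to e'_j$ and $e\to o_j$,
and an arrow $d_j\colon e'_j\to o_j$. Then, for $j\in\{1,2\}$, add vertices
$u_j\in P_0$ and $e_j\in P_1$, tree arrows $u_j\to e'_0$ and $e_j\to o_0$, and an
arrow $c_j\colon u_j\to e_j$. Label the new tree arrows by~$1$, and all $c_j,d_j$
by $\gamma(z)$. Each of these five operations creates exactly one square, which
commutes and is attached along a single old arrow. Hence (L1) and~(L2) persist,
and~(L3) holds.
\end{proof}

\section{Gcd-monoids arising from Fibonacci numbers}\label{S:Fib}

In an embeddable monoid, the tree arrows cannot be killed as they were in
Section~\ref{S:Homotopy}. We shall instead tie them to large powers of~$t$, which
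are produced by the Fibonacci recurrence.

Fix the data of Lemma~\ref{L:Graph}. Enumerate $E\setminus\{\lambda\}$ as
$\eps_1,\dots,\eps_r$, ending with the four arrows at the leaves $\partial_0c_j$
and $\partial_1d_j$. Let $f_0=1$, $f_1=2$, and $f_{k+1}=f_k+f_{k-1}$. The
construction depends on an integer $n\geq2$, which will eventually be large. Put
\[
 I=\{0\}\cup\{f_k\mid k\leq6rn,\ k\text{ even}\},\qquad
 J=\{0\}\cup\{f_k\mid k\leq6rn,\ k\text{ odd}\}.
\]
For $1\leq k\leq r$, put $h_k=i_k+j_k-l_k$, where
\[
 i_k=f_{6kn},\qquad j_k=f_{(6k-2)n+1},\qquad
 l_k=\begin{cases}f_{(6k-4)n+1},&\text{if }\eps_k\text{ is a left arrow},\\
 f_{(6k-4)n},&\text{if }\eps_k\text{ is a right arrow}.\end{cases}
\]

Introduce \emph{numerical letters} $a_i$, for $i\in I$, and $b_j$, for $j\in J$.
The \emph{left letters} are the~$a_i$ and the left arrows other than~$\lambda$.
The \emph{right letters} are the~$b_j$ and the right arrows. Let~$M_n$ be the
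monoid generated by all these letters, with the following relations.
\begin{enumerate}[(R1)]
\item For each square, the relation $zy=z'y'$. Here~$\lambda$ is replaced
by~$a_i$ in the exceptional square of type~$i$, and by~$a_0$ in the other
squares.
\item For $1\leq k<6rn$, the relation $a_{f_{k-1}}b_{f_k}=a_{f_{k+1}}b_0$ if~$k$
is odd, and $a_{f_k}b_{f_{k-1}}=a_0b_{f_{k+1}}$ if~$k$ is even.
\item For $1\leq k\leq r$, the relation $\eps_kb_{l_k}=a_{i_k}b_{j_k}$
if~$\eps_k$ is a left arrow, and $a_{l_k}\eps_k=a_{i_k}b_{j_k}$ if it is a right
arrow.
\item The relations $c_1d_1=a_0a_0b_0$ and $c_2d_2=a_1b_0b_0$.
\end{enumerate}
By Zeckendorf's theorem, a nonnegative integer is in only one way a sum of
distinct, pairwise non-consecutive~$f_k$. Hence~(R2) lists exactly the
non-trivial equalities $i+j=i'+j'$ with $i,i'\in I$ and $j,j'\in J$.

\begin{lemma}\label{L:Mgcd}
The monoid~$M_n$ is a finitely presented, divisor-finite gcd-monoid.
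\end{lemma}

\begin{proof}
We check that the relations are solid, over $N=\{1\}$. Within~(R1), the sides are
distinct by~(L1), and so are the pairs of first letters and the pairs of last
letters. The same holds within each other family, by inspection.

Next we compare different families. Each side or pair from~(R1) contains an
arrow, and no numerical letter other than $a_0,a_1,a_3$. Each side or pair
from~(R2) consists of numerical letters, and either one subscript is~$0$ or the
subscripts are $f_k,f_l$ with $|k-l|\leq2$. Each side or pair from~(R3) consists
either of an arrow and a numerical letter with subscript greater than~$3$, or of
numerical letters with subscripts $f_k,f_l$ where $|k-l|\geq3$. So these three
families do not interfere. In~(R4), the words $c_jd_j$ are not paths, and the
pairs $\{d_j,b_0\}$ occur nowhere else. The pairs $\{c_1,a_0\}$ and $\{c_2,a_1\}$
occur nowhere else because $\partial_0c_j\neq\partial_0\lambda$. This proves (S1)
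and~(S3).

Every side begins with a left letter and ends with a right letter. The only
proper subwords of that shape are $a_0b_0$ and $a_1b_0$. Neither is a side, and
the suffix $a_0b_0$ is not a prefix of a side. So~(S2) holds, and
Proposition~\ref{P:Solid} applies.
\end{proof}

Let~$\nu$ be the integer-valued function on the vertices that vanishes at both
ends of~$\lambda$ and satisfies $\nu(\partial_1\eps_k)-\nu(\partial_0\eps_k)=h_k$
for all~$k$. Define the \emph{weight} and the \emph{value} of arrows and
numerical letters by
\begin{align*}
 |\eps|&=\nu(\partial_1\eps)-\nu(\partial_0\eps),&|a_i|&=i,&|b_j|&=j,\\
 \val{\eps}&=t^{-\nu(\partial_0\eps)}\gamma(\eps)\,t^{\nu(\partial_1\eps)},&
 \val{a_i}&=t^i,&\val{b_j}&=t^j.
\end{align*}
The formula for $\val{\eps}$ is the highlighting expansion of
\cite[Section~10]{Weh}, with powers of~$t$ in place of free generators. All
values lie in~$G^+$, and they satisfy (R1)--(R3). Put
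\[
 p=\val{c_1}\val{d_1},\qquad q=t^{-1}\val{c_2}\val{d_2}.
\]

\begin{proposition}\label{P:Ugp}
There is a homomorphism $\eta\colon M_n\to G$ with $\eta(z)=p\val{z}$ for left
letters~$z$ and $\eta(y)=\val{y}q$ for right letters~$y$. It induces an
isomorphism $\Ug{M_n}\cong G$.
\end{proposition}

\begin{proof}
In $\Ug{M_n}$, take as generators $a_0$, $b_0$, and the elements
$z^\circ=a_0^{-1}z$ and $y^\circ=yb_0^{-1}$. Relations (R1)--(R3) become the same
relations between the~$z^\circ$ and~$y^\circ$. Relations~(R4) become
$a_0=c_1^\circ d_1^\circ$ and $b_0=(a_1^\circ)^{-1}c_2^\circ d_2^\circ$, and they
eliminate~$a_0$ and~$b_0$. Dropping the superscripts, we see that $\Ug{M_n}$ is
isomorphic to the group~$H$ generated by the letters, with relations (R1)--(R3)
and $a_0=b_0=1$. It suffices to prove that the homomorphism
$\theta\colon H\to G$, $x\mapsto\val{x}$, is bijective.

Read~$\lambda$ as~$1$ in~$H$. Define an $H$-valued function~$\omega$ on the
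vertices by $\omega(\partial_0\lambda)=1$ and
$\omega(\partial_1\eps)=\omega(\partial_0\eps)\eps$ for $\eps\in E$. The elements
$\omega(\partial_0\eps)\,\eps\,\omega(\partial_1\eps)^{-1}$ satisfy the relations
of~(L2). Hence there is a homomorphism $\psi\colon G\to H$ with
\begin{equation}\label{Eq:psi}
 \psi(\gamma(\eps))=\omega(\partial_0\eps)\,\eps\,\omega(\partial_1\eps)^{-1}
 \qquad\text{for every arrow }\eps.
\end{equation}
Since $\theta(\omega(u))=t^{\nu(u)}$ for every vertex~$u$, the map $\theta\psi$
is the identity.

It remains to show that~$\psi$ is surjective. As $\omega=1$ at both ends
of~$\lambda$, applying~$\psi$ to $t^i\gamma(y_i)=\gamma(z'_i)\gamma(y'_i)$ gives
$\psi(t^i)y_i=z'_iy'_i$. By~(R1), $\psi(t^i)=a_i$ for $i\in\{1,3\}$. The first
relation of~(R2) is $a_1b_2=a_3b_0$, so~$b_2$ lies in the image of~$\psi$. The
remaining relations of~(R2) put all numerical letters in that image. By~(R3), the
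image contains all~$\eps_k$, thus all $\omega(u)$, and thus, by~\eqref{Eq:psi},
all arrows.
\end{proof}

\section{Embedding into groups and into free monoids}\label{S:Embed}

We prove that $\pi\eta$ is one-to-one for large~$n$. The main step is to show
that products of two values satisfy no unexpected equalities.

All limits are taken as $n\to\infty$, and the constants implicit in $O(\cdot)$
depend neither on~$n$ nor on the letters involved. We have $h_1\to\infty$ and
$h_{k+1}/h_k\to\infty$. So a fixed non-trivial integer combination of the~$h_k$
tends to~$\pm\infty$.

Write $\partial=\partial_1-\partial_0$ for the boundary map on integer
combinations of arrows. Every integer combination~$\xi$ of vertices, with
coefficient sum zero, is uniquely of the form
$\partial(\kappa_0\lambda+\sum_k\kappa_k\eps_k)$, and then
$\nu(\xi)=\sum_k\kappa_kh_k$. Since $\partial\lambda$ involves a vertex of~$P_0$,
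we get
\begin{equation}\label{Eq:Middle}
 |\nu(\xi)|\to\infty\qquad\text{for every such }\xi\neq0
 \text{ supported on }P_1.
\end{equation}

Consider the finitely many elements $\pi(\gamma(\eps))$, for arrows~$\eps$, and
$\pi(\gamma(z)\gamma(y))$, for paths~$zy$. Let $B\subseteq\Sigma$ represent the
double cosets of those outside~$T$. The set~$B$ does not depend on~$n$, and
normal forms will refer to it. For a left letter~$z$ and a right letter~$y$, the
definition of the values gives an expression~\eqref{Eq:NF} for
$\pi(\val{z}\val{y})$, with $k\leq2$ and with the following properties.
\begin{enumerate}[(N1)]
\item The sum of its exponents is $|z|+|y|+O(1)$.
\item It has $k=2$ if{f}~$z$ and~$y$ are arrows with labels outside $\pi^{-1}T$
and $\partial_1z\neq\partial_0y$. In that case its inner exponent is
$\nu(\partial_1z)-\nu(\partial_0y)+O(1)$.
\end{enumerate}
By~\eqref{Eq:Middle}, this expression is the normal form when~$n$ is large.

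\begin{lemma}\label{L:Coinc}
The following holds for all large~$n$. If $z,z'$ are left letters, $y,y'$ are
right letters, $(z,y)\neq(z',y')$, and
$\pi(\val{z}\val{y})=\pi(\val{z'}\val{y'})$, then $zy$ and $z'y'$ are the two
sides of one of the relations \textup{(R1)--(R3)}.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for infinitely many~$n$. Passing to a
subsequence, we may assume that each of $z,y,z',y'$ is either a fixed arrow or
always numerical. By~(N1) and Lemma~\ref{L:NF},
\begin{equation}\label{Eq:Weights}
 |z|+|y|-|z'|-|y'|=O(1).
\end{equation}
Put $x^*=x$ for an arrow~$x$, and put $a_i^*=\lambda$ and $b_j^*=0$. Write
\begin{equation}\label{Eq:Chain}
 \partial(z^*+y^*-z'^*-y'^*)=
 \partial\Bigl(\kappa_0\lambda+\sum_{k=1}^r\kappa_k\eps_k\Bigr).
\end{equation}
The integers~$\kappa_k$ do not depend on~$n$, and the arrows among the four
letters contribute $\sum_k\kappa_kh_k$ to~\eqref{Eq:Weights}.

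\emph{Case 1: $\kappa_k\neq0$ for some $k\geq1$.}
Then at most three of the letters are numerical. Expand each~$h_k$ as
$i_k+j_k-l_k$, so that~\eqref{Eq:Weights} is an integer combination of boundedly
many Fibonacci numbers. Passing to a subsequence, we may assume that its
coefficients are fixed, that each index is constant or tends to infinity, and
that each difference of indices is constant or tends to~$\pm\infty$. Discard the
terms with constant index, and group the others into \emph{clusters}, two terms
being in the same cluster if their indices differ by a constant.

By Binet's formula, $f_m=\alpha\varphi^m+o(1)$, where $\alpha>0$ and~$\varphi$ is
the golden ratio. So a cluster containing an index~$m$ has sum
$\rho\varphi^m+o(1)$ for some constant~$\rho$. Different clusters have different
orders of growth, so~\eqref{Eq:Weights} forces $\rho=0$ for every cluster. In
particular, no cluster has only one term.

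The numbers $i_k,j_k,l_k$, for all~$k$ with $\kappa_k\neq0$, lie in pairwise
distinct clusters. Each of these clusters must therefore contain the weight of a
numerical letter. Hence there is exactly one such~$k$, exactly three letters are
numerical, and each of the three clusters has two terms. Since~$\varphi^d$ is
irrational for $d\neq0$, these two terms have the same index. So the numerical
letters have weights $i_k,j_k,l_k$.

The fourth letter is an arrow $\eps\neq\lambda$. By~\eqref{Eq:Chain}, the path
in~$E$ between its endpoints uses only~$\lambda$ and~$\eps_k$. The graph is
simple and bipartite, so that path has length one, and $\eps=\eps_k$. We may
assume that $\eps\in\{z,y\}$. By~\eqref{Eq:Weights}, the other letter of~$zy$ has
weight~$l_k$, and so $z'y'=a_{i_k}b_{j_k}$. This is a relation of~(R3), a
contradiction.

\emph{Case 2: $\kappa_k=0$ for all $k\geq1$.}
Summing the coefficients of~\eqref{Eq:Chain} over~$P_0$ gives $\kappa_0=0$, so
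the left hand side of~\eqref{Eq:Chain} is zero. Its components on~$P_0$ and~$P_2$
show that~$z^*$ and~$z'^*$ have the same source, and that~$y$ and~$y'$ are either
both numerical or arrows with the same target. Its component on~$P_1$ then shows
that either $(z^*,y^*)=(z'^*,y'^*)$, or $z^*y$ and $z'^*y'$ form a square.

Suppose that $(z^*,y^*)=(z'^*,y'^*)$. If~$z$ is an arrow, then $z=z'$, so
$\pi\val{y}=\pi\val{y'}$. Since~$\tau$ has infinite order, this gives $y=y'$,
which is excluded. Likewise, $y$ is not an arrow. So all four letters are
numerical and $|z|+|y|=|z'|+|y'|$. This is a relation of~(R2), a contradiction.

Suppose finally that we have a square. At most one of the four letters is
numerical, and its subscript is determined by the other three letters and the
equality in~$Q$. The relation~(R1) of that square also holds for the values.
Hence it is the relation $zy=z'y'$, a contradiction.
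\end{proof}

\begin{theorem}\label{T:Embed}
Let~$G$ be a finitely presented group, and let $\pi\colon G\to Q$ be a
homomorphism onto a group with a spacer. Then there are a finitely presented,
divisor-finite gcd-monoid~$M$ and a homomorphism $\eta\colon M\to G$, inducing
$\Ug{M}\cong G$, such that $\pi\eta$ is one-to-one. If~$Q$ is free of rank two,
then~$M$ can be chosen embeddable into $\Fm{2}$.
\end{theorem}

\begin{proof}
Take $M=M_n$ with~$n$ large. By Lemma~\ref{L:Mgcd} and Proposition~\ref{P:Ugp},
only the embedding statements need proof.

Put $\Delta=h_{r-4}$. We have $\nu=O(\Delta)$ at every vertex except the four
leaves of~(L3), while $-\nu(\partial_0c_j)$ and $\nu(\partial_1d_j)$ are at least
$h_{r-3}-O(\Delta)$. Numerical letters have nonnegative weights. Hence, in the
normal form of any $\pi(\val{z}\val{y})$, the outer exponents are at least
$-O(\Delta)$, and the inner exponent, if there is one, is $O(\Delta)$. The outer
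exponents of~$\pi(p)$ and~$\pi(q)$ are at least $h_{r-3}-O(\Delta)$.

By~(N2), $\pi(p)$ and~$\pi(q)$ each have one inner exponent, say~$\delta_1$
and~$\delta_2$. If $\pi(\val{z}\val{y})$ has inner exponent~$\delta_j$, then (N2)
and~\eqref{Eq:Middle} give $\partial_1z=\partial_1c_j$ and
$\partial_0y=\partial_0d_j$. By~(L3), it follows that $(z,y)=(c_j,d_j)$. In
particular, $\delta_1\neq\delta_2$.

By flipping blocks, we may represent any element of~$M$ by a word
$x=x_1\cdots x_m$ that contains neither $c_1d_1$ nor $c_2d_2$. Let $\mu_i=p$
if~$x_i$ is a left letter, and $\mu_i=q$ otherwise. For $0\leq i\leq m$, let
$z_i=x_i$ if that letter exists and is a left letter, and $z_i=a_0$ otherwise.
Let $y_i=x_{i+1}$ if that letter exists and is a right letter, and $y_i=b_0$
otherwise. Then
\[
 \eta(x)=g_0\mu_1g_1\cdots\mu_mg_m,\qquad\text{where }g_i=\val{z_i}\val{y_i},
\]
and no $(z_i,y_i)$ is one of the pairs $(c_j,d_j)$.

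Apply~$\pi$ and concatenate the normal forms of the factors. Every exponent
formed at a junction includes an outer exponent of some $\pi(\mu_i)$, so it is at
least $h_{r-3}-O(\Delta)$. Since $h_{r-3}/\Delta\to\infty$, the result is a
normal form, and the junction exponents exceed~$|\delta_1|$ and~$|\delta_2|$.
These estimates do not depend on~$x$. So the inner exponents equal to~$\delta_1$
or~$\delta_2$ are exactly those inside the factors $\pi(\mu_i)$. By
Lemma~\ref{L:NF}, the element $\pi\eta(x)$ therefore determines~$m$, the sequence
$(\mu_i)$, and all the elements $\pi(g_i)$.

Let~$x'$ be a second such word, with $\pi\eta(x')=\pi\eta(x)$. It has the same
length as~$x$ and the same pattern of left and right letters. By
Lemma~\ref{L:Coinc}, for each~$i$, either $(z_i,y_i)=(z'_i,y'_i)$, or
$z_iy_i=z'_iy'_i$ is a relation. In the latter case $z_i\neq z'_i$ and
$y_i\neq y'_i$, so these are actual letters of the two words, in positions~$i$
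and $i+1$. Each position contributes to exactly one pair $(z_i,y_i)$. Hence~$x'$
is obtained from~$x$ by flipping blocks, and $\pi\eta$ is one-to-one.

If $Q=\Fg{\tau,\beta}$, then~$\tau$ is a spacer by Lemma~\ref{L:Spacers}(1), and
we use the free case of the construction. The image under $\pi\eta$ of each
letter is a word in $\tau$, $\tau^{-1}$, $\beta$. It involves~$\beta$,
because~$\pi(p)$ and~$\pi(q)$ do. For large~$k$, the automorphism
$\tau\mapsto\tau$, $\beta\mapsto\tau^k\beta\tau^k$ of~$Q$ turns these finitely
many words into positive words. Composing it with $\pi\eta$ embeds~$M$ into
$\Fm{\tau,\beta}$.
\end{proof}

Together with Lemma~\ref{L:Spacers}(2), this gives our second main result.

\begin{theorem}\label{T:AH}
Let~$G$ be a finitely presented group with an acylindrically hyperbolic quotient.
Then~$G$ is the universal group of a finitely presented, divisor-finite
gcd-monoid that embeds into it.
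\end{theorem}

For free monoids, we obtain a complete classification.

\begin{theorem}\label{T:Free}
For a group~$G$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G$ is the universal group of a finitely presented gcd-monoid that embeds
into $\Fm{2}$.
\item $G$ is the universal group of a finitely generated submonoid of a free
monoid.
\item $G$ is trivial, or infinite cyclic, or finitely presented with a quotient
isomorphic to $\Fg{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies~(ii).

(ii)$\Rightarrow$(iii). Let $G=\Ug{M}$, with $M\subseteq\Fm{A}$ finitely
generated. By Spehner~\cite{Spe}, $M$ has a finite Malcev presentation, that is,
a finite presentation within the class of monoids embeddable into groups.
Hence~$G$ is finitely presented. It maps onto the subgroup of $\Fg{A}$ generated
by~$M$, which is free. If that subgroup has rank at least two, we are done.
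Otherwise~$M$ embeds into~$\ZZ$, and its group of fractions~$G$ is trivial or
infinite cyclic.

(iii)$\Rightarrow$(i). Use the trivial monoid, the monoid~$\NN$, and
Theorem~\ref{T:Embed}, respectively.
\end{proof}

We end with the optimal embeddable forms of \cite[Theorem~7.10]{Weh}.

\begin{corollary}\label{C:Optimal}
Let~$G$ be a finitely presented group.
\begin{enumerate}[\upshape(1)]
\item $G*\ZZ$ is the universal group of a finitely presented gcd-monoid that
embeds into a group.
\item $G*\Fg{2}$ is the universal group of a finitely presented gcd-monoid that
embeds into $\Fm{2}$.
\end{enumerate}
If~$G$ is finite and non-trivial, then the rank of the free factor cannot be
lowered in either statement.
\end{corollary}

\begin{proof}
For~(1), take~$\NN$ if~$G$ is trivial, and otherwise apply
Lemma~\ref{L:Spacers}(1) and Theorem~\ref{T:Embed} to the identity of $G*\ZZ$.
Statement~(2) follows from Theorem~\ref{T:Free}.

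Let~$G$ be finite and non-trivial. A monoid that embeds into a group embeds into
its universal group, and every conical submonoid of~$G$ is trivial. So the
factor~$\ZZ$ is needed in~(1). Every homomorphism from~$G$ or $G*\ZZ$ to a free
group has cyclic image, so neither group satisfies condition~(iii) of
Theorem~\ref{T:Free}. So rank two is needed in~(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
Carolyn R. Abbott and Fran\c{c}ois Dahmani, \emph{Property $P_{naive}$ for
acylindrically hyperbolic groups}, Math. Z. \textbf{291} (2019), 555--568.

\bibitem{BB}
Oren Ben-Bassat, \emph{On a conjecture of Fiedorowicz}, preprint (2026),
arXiv:2610.38760.

\bibitem{Berg}
George M. Bergman, \emph{On monoids, $2$-firs, and semifirs}, Semigroup Forum
\textbf{89} (2014), 293--335.

\bibitem{CMW}
Ruth Charney, John Meier, and Kim Whittlesey, \emph{Bestvina's normal form
complex and the homology of Garside groups}, Geom. Dedicata \textbf{105} (2004),
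171--188.

\bibitem{Dis}
Patrick Dehornoy, \emph{Multifraction reduction I: The 3-Ore case and Artin-Tits
groups of type FC}, J. Comb. Algebra \textbf{1} (2017), 185--228.

\bibitem{DW}
Patrick Dehornoy and Friedrich Wehrung, \emph{Multifraction reduction III: The
case of interval monoids}, J. Comb. Algebra \textbf{1} (2017), 341--370.

\bibitem{Hat}
Allen Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge,
2002.

\bibitem{Hull}
Michael Hull, \emph{Small cancellation in acylindrically hyperbolic groups},
Groups Geom. Dyn. \textbf{10} (2016), 1077--1119.

\bibitem{Hur}
Carol M. Hurwitz, \emph{On the homotopy theory of monoids}, J. Austral. Math.
Soc. Ser.~A \textbf{47} (1989), 171--185.

\bibitem{McD}
Dusa McDuff, \emph{On the classifying spaces of discrete monoids}, Topology
\textbf{18} (1979), 313--320.

\bibitem{Osin}
Denis Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc.
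\textbf{368} (2016), 851--888.

\bibitem{Qui}
Daniel Quillen, \emph{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. in Math. \textbf{28} (1978), 101--128.

\bibitem{SY}
H.~J. Shyr and S.~S. Yu, \emph{Solid codes and disjunctive domains}, Semigroup
Forum \textbf{41} (1990), 23--37.

\bibitem{Spe}
Jean-Claude Spehner, \emph{Every finitely generated submonoid of a free monoid
has a finite Malcev's presentation}, J. Pure Appl. Algebra \textbf{58} (1989),
279--287.

\bibitem{Weh}
Friedrich Wehrung, \emph{Gcd-monoids arising from homotopy groupoids}, Semigroup
Forum \textbf{97} (2018), 493--522; arXiv:1712.02787.

\end{thebibliography}

\end{document}
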